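\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\let\eps=\varepsilon
\let\phi=\varphi

\begin{document}

\title[Colour-biased Hamiltonian cycles in hypergraphs]{Minimum degree conditions for colour-biased Hamiltonian cycles in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamiltonian cycles, discrepancy, hypergraphs}

\begin{abstract}
We show that for $k\ge3$ and $1\le\ell\le d<k$ the asymptotic minimum $d$-degree condition forcing a Hamiltonian $\ell$-cycle in a $k$-uniform hypergraph also forces a colour-biased one in every edge colouring with a fixed number of colours. For loose cycles in $3$-uniform hypergraphs this confirms a conjecture of Behague, Clemen, Hyde, and Morrison. In that case we also determine the asymptotically optimal bias for degrees near the threshold.
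\end{abstract}

\maketitle

\section{Introduction}
If the edges of a Hamiltonian cycle receive $r$ colours, then some colour occupies at least a $1/r$-fraction of them. We ask which degree conditions allow us to beat this trivial bound by a constant factor, however the host hypergraph is coloured. Cycles achieving this are called \emph{colour-biased}.

\subsection{Background and main results}
By Dirac's theorem, minimum degree $n/2$ makes a graph on $n\ge 3$ vertices Hamiltonian. A colour-biased Hamiltonian cycle requires more. Balogh, Csaba, Jing, and Pluh\'ar~\cite{BCJP} showed that for two colours the threshold is $3n/4$, and for $r$ colours it is $(r+1)n/(2r)$ (see~\cite{FHLT,GKM}).

Let $1\le\ell<k$. An \emph{$\ell$-cycle} is a $k$-uniform hypergraph with cyclically ordered vertices, whose number is divisible by $k-\ell$, and whose edges are the intervals of length $k$ starting at every $(k-\ell)$-th vertex. It is \emph{loose} if $\ell=1$ and \emph{tight} if $\ell=k-1$. An $\ell$-cycle in a hypergraph $H$ on $n$ vertices is \emph{Hamiltonian} if it contains all of them, in which case it has $n/(k-\ell)$ edges.

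We write $\delta_d(H)$ for the least number of edges containing a given set of $d$ vertices. With $d$ understood, we call $H$ \emph{$\delta$-dense} if
\[
	\delta_d(H)\ge\delta\binom{n-d}{k-d}\,.
\]
The threshold $h_d(k,\ell)$ is the infimum of all $\delta$ such that every sufficiently large $\delta$-dense $k$-uniform hypergraph of order divisible by $k-\ell$ has a Hamiltonian $\ell$-cycle. For instance, $h_{k-1}(k,k-1)=1/2$ by~\cite{RRS} and $h_1(3,2)=5/9$ by~\cite{RRRSS}. If $k-\ell$ does not divide $k$, then $1/h_{k-1}(k,\ell)=(k-\ell)\lceil k/(k-\ell)\rceil$ by~\cite{KMO}. We refer to~\cite{LS} for more recent work. The following case is of particular interest here.

\begin{theorem}[Bu\ss, H\`an, and Schacht~\cite{BHS}]\label{thm:BHS}
	We have $h_1(3,1)=7/16$. \qed
\end{theorem}

Gishboliner, Glock, and Sgueglia~\cite{GGS} discovered that in hypergraphs a colour bias may come without any increase of the threshold.

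\begin{theorem}[Gishboliner, Glock, and Sgueglia]\label{thm:GGS}
	For $k\ge3$, $r\ge2$, and $\gamma>0$, every $r$-coloured $k$-uniform hypergraph $H$ on $n$ vertices with $\delta_{k-1}(H)\ge(1/2+\gamma)n$ and $n$ large has a tight Hamiltonian cycle with $n/r+\Omega(n)$ edges of one colour. \qed
\end{theorem}

Perfect matchings behave in the same way for every $d\ge2$ (see~\cite{BTZ}), but not always for $d=1$ (see~\cite{HLM}). Recently Behague, Clemen, Hyde, and Morrison~\cite{BCHM} determined the vertex degree threshold for colour-biased tight Hamiltonian cycles in $2$-coloured $3$-uniform hypergraphs. It equals $3/4$ and thus exceeds $h_1(3,2)$. A tight cycle of even order splits into two loose cycles, so $3/4$ is an upper bound for loose cycles too. They conjectured that for loose cycles the constant $7/16$ from Theorem~\ref{thm:BHS} already suffices.

We prove this for any number of colours, and we extend it to all uniformities $k\ge 3$ and all $d\ge\ell$. In particular, loose cycles are covered for every type of degree. The proof does not use the value of the threshold.

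\begin{theorem}\label{thm:main}
	For every $k\ge3$ there is some $c>0$ such that the following holds for all $1\le\ell\le d<k$, $r\ge2$, $\gamma>0$, and all sufficiently large $n$ divisible by $k-\ell$. Every $r$-coloured $k$-uniform hypergraph $H$ on $n$ vertices with
	$\delta_d(H)\ge\bigl(h_d(k,\ell)+\gamma\bigr)\binom{n-d}{k-d}$
	has a Hamiltonian $\ell$-cycle with at least
	\[
		\frac{1+c\gamma}{r}\cdot\frac{n}{k-\ell}
	\]
	edges of one colour.
\end{theorem}

The degree condition is asymptotically optimal by the definition of $h_d(k,\ell)$. In the setting of the conjecture we can also find the best possible bias, provided that the degree is not far above the threshold. Put $\delta(\alpha)=1-(1-\alpha)^2$, so that $\delta(1/4)=7/16$.

\begin{theorem}\label{thm:sharp}
	For every $r\ge2$ there is some $\alpha_0>1/4$ such that the following holds for every fixed $\alpha\in(1/4,\alpha_0)$ and large even $n$. Every $r$-coloured $3$-uniform hypergraph $H$ on $n$ vertices with $\delta_1(H)\ge\delta(\alpha)\binom{n-1}2$ has a loose Hamiltonian cycle with at least $(2\alpha/r-o(1))n$ edges of one colour.
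\end{theorem}

Two examples show the limits of these statements.
\begin{enumerate}[label=(\alph*)]
\item Take all triples meeting a set $A$ of $\lceil\alpha n\rceil$ vertices. This hypergraph is $\delta(\alpha)$-dense for $d=1$. Split $A$ into almost equal parts $A_1,\dots,A_r$ and colour each edge by the least index of a part it meets. No vertex lies in three edges of a loose cycle, so each colour appears at most $2\alpha n/r+O(1)$ times on it. Hence Theorem~\ref{thm:sharp} is asymptotically sharp. The choice $\alpha=1/4+\gamma$ shows that the dependence on $\gamma$ and $r$ in Theorem~\ref{thm:main} cannot be improved in general, apart from the value of $c$.
\item The assumption $d\ge\ell$ cannot be dropped (cf.~\cite{HLM,BCHM}). Split the vertex set into halves $X$ and $Y$, take all triples meeting both, and colour $e$ by $|e\cap X|$. The relative vertex degree is $3/4-o(1)>h_1(3,2)$. On a tight Hamiltonian cycle $|e\cap X|$ has average $3/2$, so both colours appear equally often.
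\end{enumerate}

The second example relies on all vertices of the cycle having the same degree, which happens only when $k-\ell$ divides $k$. We leave the following problem open.

\begin{question}
	Does Theorem~\ref{thm:main} hold for $d<\ell$ if $k-\ell$ does not divide $k$?
\end{question}

\subsection{Overview and organisation}
We use the absorption method of R\"odl, Ruci\'nski, and Szemer\'edi (see, e.g.,~\cite{RRS}). As in~\cite{FHLT,GGS,BTZ}, the bias comes from many small \emph{switches}. These are pairs of paths with the same vertices and the same ends, but with different colour counts.

Connecting paths, absorbers, and switches are all constructed in two steps. First we find \emph{walks} with the required properties. Since walks may repeat vertices, this amounts to a computation with integer vectors, in the spirit of the lattices of Keevash and Mycroft~\cite{KM}. Then a theorem of Erd\H os~\cite{E} supplies a blow-up in which the walks become paths. Absorbers were derived from Erd\H os's theorem by Polcyn, Reiher, R\"odl, Ruci\'nski, Schacht, and Sch\"ulke~\cite{PRRRSS}, and the flexibility of $\ell$-paths in complete $k$-partite hypergraphs for $(k-\ell)\nmid k$ goes back to K\"uhn, Mycroft, and Osthus~\cite{KMO}. Our main observation for such $\ell$ is that a visit to one vertex can be traded for a visit to any other vertex \emph{without changing any colour count}. Consequently, any two edges of different colours yield a switch at the level of walks.

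After some preparation in Section~\ref{sec:prelim}, we prove the connecting, reservoir, absorbing path, and switching lemmata in Sections~\ref{sec:conn}\,--\,\ref{sec:switch}. Section~\ref{sec:cover} contains two path cover lemmata. The first applies the definition of the threshold to random sets of constant size, an idea used for matchings by Ferber and Kwan~\cite{FK}. The second rests on linear programming duality and is needed only for Theorem~\ref{thm:sharp}. Both theorems are deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $k\ge3$ and $1\le\ell\le d<k$, and we set
\[
	s=k-\ell\,,\qquad p=\frac{k}{\gcd(k,s)}\,,\qquad h=h_d(k,\ell)\,.
\]
Hypergraphs are $k$-uniform unless stated otherwise, and $\phi\colon E\to[r]$ denotes the colouring of $H=(V,E)$. We write $\one_A$ for the indicator vector of a set $A$, abbreviate $\one_{\{u\}}$ to $\one_u$, and write $A+u$ for $A\cup\{u\}$. A quantity is \emph{bounded} if it is at most a constant depending only on $k$.

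\subsubsection*{Walks, paths, and cycles}
A \emph{tuple} is a sequence of $\ell$ distinct vertices. A \emph{walk of length $q$} is a sequence $W=x_1\dots x_{qs+\ell}$ such that $\{x_{is+1},\dots,x_{is+k}\}$ is an edge for $0\le i<q$. Its first and last $\ell$ terms are its \emph{start} and its \emph{end}. We regard a tuple as a walk of length zero. A walk is \emph{closed} if its start equals its end, \emph{short} if its length is bounded, and a \emph{path} if its terms are distinct. From now on cycles are $\ell$-cycles.

If $W$ ends where $W'$ starts, then identifying these two tuples gives a walk $WW'$. A path occurring as a piece of such a concatenation is called a \emph{segment}. The \emph{load} of $W$ is $\lambda(W)=\sum_{j=1}^{qs}\one_{x_j}\in\ZZ^V$. Its \emph{colour vector} $\chi(W)\in\ZZ^r$ counts its $q$ edges by colour. The \emph{weight} $w(W)=(\lambda(W),\chi(W))$ is additive under concatenation.

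\subsubsection*{Links and degrees}
The \emph{link} of a set $D$ consists of the sets $e\setminus D$ with $D\subseteq e\in E$. Let $H$ be $\delta$-dense. By averaging, every set of $j\le d$ vertices lies in at least $\delta\binom{n-j}{k-j}$ edges. This applies to tuples, so for $\delta>0$ and large $n$ every walk can be extended by one edge in either direction, with the new terms avoiding any given bounded set. Furthermore, a set $U$ of at most $\beta n$ vertices meets at most $k\beta\binom{n-d}{k-d}$ members of the link of any $d$-set. In particular,
\begin{equation}\label{eq:delete}
	H-U\text{ is $(\delta-k\beta)$-dense.}
\end{equation}

\subsection{Random subsets and blow-ups}
Let $G$ be a $j$-uniform hypergraph with $N$ vertices and $\rho\binom Nj$ edges, and let $S$ be a uniformly random set of $m$ vertices. Exchanging one vertex of $S$ changes $e(G[S])$ by at most $\binom{m-1}{j-1}$. So the Azuma--Hoeffding inequality gives
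\begin{equation}\label{eq:azuma}
	\PP\Bigl(e(G[S])<(\rho-\xi)\tbinom mj\Bigr)\le\exp\bigl(-\xi^2m/(2j^2)\bigr)\,.
\end{equation}

\begin{lemma}\label{lem:sample}
	Let $\delta>\delta'>0$ and $\eps>0$, let $m$ be sufficiently large, and let $n$ be sufficiently large in terms of $m$. If $H$ is $\delta$-dense on $n$ vertices and $R$ is a set of at most $2k$ vertices, then for all but an $\eps$-fraction of the $m$-sets $S\subseteq V\setminus R$ both $H[S]$ and $H[S\cup R]$ are $\delta'$-dense.
\end{lemma}

\begin{proof}
	Choose $S$ at random, fix a $d$-set $D$, and condition on $D\subseteq S\cup R$. Then $S\setminus D$ is a uniformly random subset of $V\setminus(R\cup D)$ of a fixed size between $m-d$ and $m$. The link of $D$ has density at least $\delta-o(1)$ on this ground set. By~\eqref{eq:azuma}, with probability $1-e^{-\Omega(m)}$ at least $\delta'\binom{m+2k}{k-d}$ of its members lie in $S$. Hence the expected number of $d$-subsets of $S\cup R$ for which this fails is at most $\binom{m+2k}{d}e^{-\Omega(m)}<\eps$.
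\end{proof}

The theorem of Erd\H os~\cite{E} states that for all $f,L\ge1$ and $\xi>0$, and for large $n=|V|$, every subset of $V^f$ of size at least $\xi n^f$ contains a product of $f$ sets of size $L$. We use it as follows.

\begin{lemma}\label{lem:blow}
	Let $n$ be large in terms of $k$, $r$, $L$, and $m$. Let $H$ be an $r$-coloured hypergraph on $n$ vertices and let $R$ be a set of at most $2k$ vertices. Every family containing at least half of the $m$-subsets of $V\setminus R$ has a member $S$ with the following property.

	There are disjoint $L$-sets $V_u\subseteq V\setminus R$ for $u\in S$ such that, setting $V_x=\{x\}$ for $x\in R$, for every edge $e\subseteq S\cup R$ all transversals of $(V_u)_{u\in e}$ are edges of colour $\phi(e)$.
\end{lemma}

\begin{proof}
	Enumerate each member $S$ of the family. The coloured hypergraph $H[S\cup R]$ then becomes a coloured hypergraph on $[m]\cup R$, for which the number of possibilities does not depend on $n$. So one possibility arises from $\Omega(n^m)$ sequences, and these contain a product of $L$-sets. The factors are disjoint and avoid $R$, because each sequence consists of distinct vertices outside $R$. Any sequence in the product can serve as $S$.
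\end{proof}

In this situation, consider a walk in $H[S\cup R]$ with at most $L$ terms that repeats no vertex of $R$. Replacing the occurrences of each $u\in S$ by distinct vertices of $V_u$ turns it into a path with the same colour vector. We call this path a \emph{lift}. Suppose that two such walks have at least $2\ell$ terms each, have the same start and the same end, and have loads that agree on $S$. Then they have lifts with the same start, the same end, and the same vertices outside $R$.

\subsection{Lower bounds on the threshold}
Our local constructions work for all densities above
\[
	\kappa=\begin{cases}
		1/2&\text{if $s\mid k$,}\\
		2^{-s}&\text{if $s\nmid k$ and $d=\ell$,}\\
		0&\text{if $s\nmid k$ and $d>\ell$.}
	\end{cases}
\]
The usual parity obstruction and a construction of the type studied by Han and Zhao~\cite{HZ} show that this is enough.

\begin{lemma}\label{lem:kappa}
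	We have $h\ge\kappa$.
\end{lemma}

\begin{proof}
	Suppose that $s\mid k$ and $k\mid n$. Fix a set $X$ of odd size $n/2+O(1)$ and take all $k$-sets meeting $X$ in an even number of vertices. This hypergraph is $(1/2-o(1))$-dense and has no perfect matching. But every $p$-th edge of a Hamiltonian cycle would form one.

	Now let $s\nmid k$, $d=\ell$, and $2s\mid n$. Put $q=\lfloor k/s\rfloor$ and $j=\min\{\ell,\lceil qs/2\rceil\}$. Fix a set $X$ of size $n/2$ and take all $k$-sets $e$ with
	\[
		|e\cap X|\le j-1\qquad\text{or}\qquad|e\cap X|\ge j+s\,.
	\]
	An $\ell$-set with at least $j$ vertices in $X$ forms an edge with any $s$ further vertices from $X$. Every other $\ell$-set forms an edge with any $s$ further vertices outside $X$. So the hypergraph is $(2^{-s}-o(1))$-dense.

	For consecutive edges of a cycle, $|e\cap X|$ changes by at most $s$. Hence all edges of a Hamiltonian cycle would satisfy the same one of the two inequalities. On the other hand, every vertex lies in $q$ or $q+1$ of these edges, so the average of $|e\cap X|$ is between $qs/2$ and $(q+1)s/2$. This is impossible, since $j-1<qs/2$ and $(q+1)s/2<j+s$.
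\end{proof}

\section{Connecting lemma}\label{sec:conn}
Throughout this section we work under the following assumptions.

\begin{setup}\label{setup:local}
	Let $\delta>\kappa$ and let $H=(V,E)$ be an $r$-coloured $\delta$-dense hypergraph whose order $n$ is sufficiently large in terms of $k$ and $\delta$.
\end{setup}

\begin{prop}[Connecting lemma]\label{prop:conn}
	There is a constant $L_1=L_1(k)$ such that, given Setup~\ref{setup:local}, any two disjoint tuples are the start and the end of a path on at most $L_1$ vertices.
\end{prop}

\subsection{Walks inside an edge}
A \emph{row} of an edge $e$ is a sequence $(x_t)_{t\in\ZZ}$ of period $k$ with $\{x_1,\dots,x_k\}=e$. Since $k\mid ps$, the sequence $x_1\dots x_{ps+\ell}$ is a closed walk. We denote any such walk by $C_e$ and note that
\begin{equation}\label{eq:Ce}
	w(C_e)=\Bigl(\frac{ps}{k}\,\one_e\,,\ p\,\one_{\phi(e)}\Bigr)\,.
\end{equation}
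A walk lies \emph{inside $e$} if all its edges equal $e$. The first part of the next lemma is essentially contained in~\cite{KMO}.

\begin{lemma}\label{lem:edge}
	Suppose that $s\nmid k$ and let $e$ be an edge.
	\begin{enumerate}[label=\upshape(\roman*)]
	\item Any two tuples in $e$ are joined by a short walk inside $e$ whose length is divisible by $p$ and whose load is a multiple of $\one_e$.
	\item For distinct $u,v\in e$ there is a short closed walk inside $e$ whose length $q$ is divisible by $p$ and whose load is $\frac{qs}k\one_e+\one_u-\one_v$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $x$ be a row of $e$ and let $0\le j<k$. Obtain the row $x'$ by exchanging $x_t$ and $x_{t+1}$ for all $t\equiv j\pmod k$. The numbers $is$ with $0\le i<p$ represent all multiples of $g=\gcd(k,s)$ modulo $k$. Choose $i$ such that $j-is$ is congruent to one of $1,\dots,g$. As $s\nmid k$, we have $g+1\le s$. Therefore $x$ and $x'$ agree in the positions $is+s+1,\dots,is+k$.

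	Put $a=is+k<2ps$ and consider
	\[
		W=x_1\dots x_a\,x'_{a+1}\dots x'_{2ps+\ell}\,.
	\]
	In the positions $i's+1,\dots,i's+k$ this sequence agrees with $x$ if $i'\le i$ and with $x'$ if $i'>i$. So $W$ is a walk of length $2p$ inside $e$ from $x_1\dots x_\ell$ to $x'_1\dots x'_\ell$, and
	\[
		\lambda(W)=\frac{2ps}k\,\one_e+\sum_{t=1}^a\bigl(\one_{x_t}-\one_{x'_t}\bigr)\,.
	\]
	Each exchanged pair lying within the range of summation contributes zero. No pair is split at the upper end, since $a\not\equiv j\pmod k$. Hence the sum vanishes for $j\ne0$, and it equals $\one_{x_1}-\one_{x_0}$ for $j=0$.

	Any row of $e$ can be turned into any other by at most $k^2$ exchanges with $j\neq0$, which proves~(i). For~(ii) start from a row with $x_1=u$ and $x_0=v$, perform the exchange with $j=0$, and return by~(i).
\end{proof}

\subsection{Connecting arbitrary tuples}

\begin{lemma}\label{lem:walk}
	Given Setup~\ref{setup:local}, any two tuples are joined by a short walk whose length is divisible by $p$.
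\end{lemma}

\begin{proof}
	\emph{First Case. We have $s\nmid k$.}
	It suffices to consider tuples whose underlying sets $A$ and $B$ share at least $\ell-1$ vertices. If $A\cup B$ lies in an edge, then Lemma~\ref{lem:edge}\,(i) applies. Otherwise $d=\ell$. Let $N_A$ be the set of vertices covered by the link of $A$. From $\binom{|N_A|}s>2^{-s}\binom{n-\ell}s$ we get $|N_A|>(n-\ell)/2$, and the same holds for $N_B$. Both sets avoid $A\cup B$, so they have a common vertex $u$. Thus there are edges containing $A+u$ and $B+u$. Both contain the $\ell$-set $(A\cap B)+u$, and we apply Lemma~\ref{lem:edge}\,(i) twice.

	\emph{Second Case. We have $s\mid k$.}
	A tuple now consists of $p-1$ blocks $B_1\dots B_{p-1}$ of length $s$. Suppose that a second tuple arises from it by replacing $B_i$ with $B'_i$. Since $\delta>1/2$, the links of the two tuples have a common member $B$, and
	\[
		B_1\dots B_{p-1}\,B\,B_1\dots B_{i-1}B'_iB_{i+1}\dots B_{p-1}
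	\]
	is a walk of length $p$. Any two tuples are joined by $2(p-1)$ such replacements, by way of a third tuple disjoint from both.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conn}]
	Let $R$ be the vertex set of the two tuples. Fix $\delta'\in(\kappa,\delta)$ and a large $m$. By Lemma~\ref{lem:sample}, at least half of the $m$-sets $S\subseteq V\setminus R$ make both $H[S]$ and $H[S\cup R]$ $\delta'$-dense. Let $S$ be such a set provided by Lemma~\ref{lem:blow}, applied with $L=m$.

	Extend the first tuple forwards and the second one backwards by $\ell$ edges each, taking all new terms from $S$. The two new tuples lie in $S$, and we join them by Lemma~\ref{lem:walk} in $H[S]$. The resulting short walk uses each vertex of $R$ once, and any lift of it is the desired path.
\end{proof}

\subsection{Differences of closed walks}
Call a vector in $\ZZ^V\times\ZZ^r$ \emph{attainable} if it equals $w(W)-w(W')$ for two short closed walks with the same start. (Each time we use this notion, the bound on the lengths depends only on $k$.) The weight of a short closed walk is attainable, as $W'$ may have length zero.

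The common start can be moved to any prescribed tuple. Indeed, Lemma~\ref{lem:walk} gives short walks $U$ and $U'$ from the new start to the old one and back, and we may pass to $UWU'$ and $UW'U'$. It follows that
\begin{equation}\label{eq:sums}
	\text{signed sums of boundedly many attainable vectors are attainable.}
\end{equation}
By inserting a walk $C_e$ into both walks, we may also assume that they have at least $2\ell$ terms.

\begin{lemma}\label{lem:lattice}
	Given Setup~\ref{setup:local}, the following hold.
	\begin{enumerate}[label=\upshape(\roman*)]
	\item For all $u,v\in V$ some vector $(\one_u-\one_v,\chi)$ is attainable. If $s\nmid k$, we can take $\chi=0$.
	\item If $z\in\ZZ^V$ has bounded $1$-norm and its coordinate sum is divisible by $s$, then some vector $(z,\chi)$ is attainable.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $s\nmid k$. If distinct vertices $u$ and $v$ lie in an edge $e$, subtract $(q/p)w(C_e)$ from the weight of the walk in Lemma~\ref{lem:edge}\,(ii). This leaves $(\one_u-\one_v,0)$. In general, Lemma~\ref{lem:walk} gives a bounded sequence of edges from $u$ to $v$ in which consecutive edges intersect, and we use~\eqref{eq:sums}.

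	If $s\mid k$, then $\delta>1/2$ and the links of $u$ and $v$ share a set $f$. By~\eqref{eq:Ce}, the vector $w(C_{f+u})-w(C_{f+v})$ is as required. This proves~(i).

	By Lemma~\ref{lem:walk}, a walk of length one extends to a short closed walk of length congruent to $1$ modulo $p$. Subtracting a suitable multiple of some $w(C_e)$ from its weight, we get an attainable vector whose load has coordinate sum $s$. Now $z$ differs from a bounded multiple of this load by boundedly many vectors $\one_u-\one_v$, and~(ii) follows.
\end{proof}

\section{Reservoir lemma}\label{sec:res}
We now turn to the degree condition of Theorem~\ref{thm:main}.

\begin{setup}\label{setup:global}
	Let $\gamma\in(0,1]$ and let $H=(V,E)$ be an $r$-coloured $(h+\gamma)$-dense hypergraph whose order $n$ is sufficiently large in terms of all other constants. A set of vertices is called \emph{small} if its size is at most $\gamma n/(4k)$.
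\end{setup}

By~\eqref{eq:delete} and Lemma~\ref{lem:kappa}, the connecting lemma remains applicable after a small set has been deleted. Applying it repeatedly, we obtain the following fact.
\begin{enumerate}[label=($\star$)]
\item If $P_1,\dots,P_j$ are disjoint paths on at least $2\ell$ vertices each, and the number $\sum_i(|V(P_i)|+L_1)$ is at most $\gamma n/(4k)$, then they are segments of one path having at most that many vertices.
\end{enumerate}
Later connections will be made through a set reserved for this purpose.

\begin{prop}[Reservoir lemma]\label{prop:res}
	Given Setup~\ref{setup:global}, a constant $\eta\in(0,1/2)$, and a small set $U$, there is a set $\cR\subseteq V\setminus U$ of size $\lfloor\eta n\rfloor$ with the following property. For every $\cR'\subseteq\cR$ with $|\cR'|\le\gamma|\cR|/(8k)$, any two disjoint tuples are joined by a path on at most $L_1$ vertices whose other vertices lie in $\cR\setminus\cR'$.
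\end{prop}

\begin{proof}
	The link of every $d$-set has density at least $h+3\gamma/4-o(1)$ on $V\setminus U$. By~\eqref{eq:azuma} and the union bound, we can choose $\cR$ so that each of these links has at least $(h+\gamma/2)\binom{|\cR|}{k-d}$ members in $\cR$. At most $\frac\gamma8\binom{|\cR|}{k-d}$ of them meet $\cR'$. So $\cR\setminus\cR'$ and the two tuples together induce an $(h+\gamma/4)$-dense hypergraph, to which we apply Proposition~\ref{prop:conn}.
\end{proof}

\section{Absorbing path lemma}\label{sec:abs}

\begin{prop}[Absorbing path lemma]\label{prop:abs}
	Given Setup~\ref{setup:global}, there are $\eta=\eta(k,\gamma)>0$ and a path $P_A$ with $2\ell\le|V(P_A)|\le\gamma n/(8k)$ such that the following holds. For every $Z\subseteq V\setminus V(P_A)$ with $|Z|\le\eta n$ and $s\mid|Z|$, there is a path with vertex set $V(P_A)\cup Z$ that has the same start and end as $P_A$.
\end{prop}

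Let $X$ be a set of $s$ vertices. An \emph{$X$-absorber} is a path $P$ on at least $2\ell$ vertices, disjoint from $X$, such that some path on $V(P)\cup X$ has the same start and end as $P$.

\begin{lemma}\label{lem:absorber}
	There is a bounded integer $L_2$ such that, given Setup~\ref{setup:local}, every $s$-set $X$ has an $X$-absorber on exactly $L_2$ vertices.
\end{lemma}

\begin{proof}
	As in the proof of Proposition~\ref{prop:conn}, we choose $S$ by Lemmata~\ref{lem:sample} and~\ref{lem:blow}, this time with $R=X$. For each $x\in X$ take a tuple consisting of $x$ and $\ell-1$ vertices from $S$. Extend it by $\ell$ edges in both directions, with new terms from $S$. By Lemma~\ref{lem:walk}, applied to $H[S]$, these $s$ walks can be joined into a short closed walk $W_0$ that starts in $S$ and has load $\one_X+z$ with $z\in\ZZ^S$.

	The coordinate sum of $z$ is divisible by $s$. So Lemma~\ref{lem:lattice}\,(ii) yields short closed walks $W_1$ and $W_2$ in $H[S]$, with the same start as $W_0$ and at least $2\ell$ terms, such that $\lambda(W_1)-\lambda(W_2)=z$. Therefore
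	\[
		\lambda(W_0W_2)=\lambda(W_1)+\one_X\,.
	\]
	Lifting $W_1$ and $W_0W_2$, we obtain an $X$-absorber of bounded order. An absorber can be lengthened by $s$ new vertices at a time, so we can reach a common order $L_2\equiv\ell\pmod s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:abs}]
	Fix a large $m=m(k,\gamma)$ and an $s$-set $X$. By Lemmata~\ref{lem:sample} and~\ref{lem:absorber}, at least half of the $m$-subsets of $V\setminus X$ contain an $X$-absorber on $L_2$ vertices. By double counting, at least $\xi n^{L_2}$ sequences in $V^{L_2}$ are $X$-absorbers, where $\xi=\xi(k,\gamma)>0$. Set
	\[
		\theta=\min\Bigl\{\frac{\xi}{2L_2^2}\,,\ \frac{\gamma}{8k(L_1+L_2)}\Bigr\}
		\qquad\text{and}\qquad\eta=\frac{\xi\theta}5\,.
	\]
	Draw $\lfloor\theta n\rfloor$ sequences from $V^{L_2}$ independently and uniformly at random. Keep those that are paths and are disjoint from all sequences drawn earlier. Whatever happened before, each draw yields a kept $X$-absorber with probability at least $\xi-L_2^2\theta\ge\xi/2$. By Chernoff's inequality and the union bound, there is an outcome in which at least $\eta n$ $X$-absorbers are kept for every $X$.

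	Join the kept paths into $P_A$ by~($\star$). Given $Z$, split it into $s$-sets and insert these into distinct absorbers.
\end{proof}

\section{Switching lemma}\label{sec:switch}
A \emph{switch} is a pair of paths with the same vertex set of size at least $2\ell$, the same start, and the same end, but with different colour vectors.

\begin{prop}[Switching lemma]\label{prop:switch}
	There is a constant $L_3=L_3(k)$ with the following property. Given Setup~\ref{setup:local} and $\eps>0$, suppose that $n$ is large also in terms of $r$ and $\eps$. If two colours appear on at least $\eps n^k$ edges each, then $H$ contains a switch on at most $L_3$ vertices.
\end{prop}

Again we begin with walks. In the divisible case our configurations are similar to the gadgets in~\cite{BTZ,GGS}.

\begin{lemma}\label{lem:switch}
	Given Setup~\ref{setup:local}, let $e_1,\dots,e_4$ be disjoint edges with $\phi(e_1)\ne\phi(e_2)$ and $\phi(e_3)\ne\phi(e_4)$. Then some vector $(0,\chi)$ with $\chi\ne0$ is attainable.
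\end{lemma}

\begin{proof}
	\emph{First Case. We have $s\nmid k$.}
	The load of $w(C_{e_1})-w(C_{e_2})$ is a sum of boundedly many vectors $\one_u-\one_v$. By Lemma~\ref{lem:lattice}\,(i) it can be cancelled without affecting the colour vector. So $\bigl(0,p(\one_{\phi(e_1)}-\one_{\phi(e_2)})\bigr)$ is attainable.

	\emph{Second Case. We have $s\mid k$.}
	By~\eqref{eq:Ce} and~\eqref{eq:sums}, it suffices to find two bounded lists of edges that cover each vertex equally often but have different colour counts. Assume that there are none.

	Write $e_1=\{u_1,\dots,u_k\}$ and $e_2=\{v_1,\dots,v_k\}$. Since $\delta>1/2$, the links of $u_i$ and $v_i$ share a set $f_i$. Compare the lists
	\[
		e_1,\,f_1+v_1,\dots,f_k+v_k\qquad\text{and}\qquad e_2,\,f_1+u_1,\dots,f_k+u_k\,.
	\]
	They have the same colour counts, so $\phi(f_i+u_i)\ne\phi(f_i+v_i)$ for some $i$. Thus there are $u\in e_1$, $v\in e_2$, and $f$ such that $\sigma=\one_{\phi(f+u)}-\one_{\phi(f+v)}$ is nonzero. In the same way, $e_3$ and $e_4$ give rise to $u'$, $v'$, $f'$, and $\sigma'$. Exchanging $u'$ and $v'$ if necessary, we may assume $\langle\sigma,\sigma'\rangle\ge0$. Then $\|\sigma+\sigma'\|_2^2\ge4$.

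	As $k\ge3$, we have $d\ge\ell\ge k/2>1$. Hence the links of the pairs $\{u,u'\}$ and $\{v,v'\}$ also share a set $g$. Comparing the lists
	\[
		g+u+u',\ f+v,\ f'+v'\qquad\text{and}\qquad g+v+v',\ f+u,\ f'+u'\,,
	\]
	we get $\sigma+\sigma'=\one_{\phi(g+u+u')}-\one_{\phi(g+v+v')}$. The right-hand side has squared norm at most $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
	Fix $\delta'\in(\kappa,\delta)$ and a large $m$. By Lemma~\ref{lem:sample} and~\eqref{eq:azuma}, at least half of the $m$-sets $S$ induce a $\delta'$-dense hypergraph with at least $\eps\binom mk$ edges in each of the two colours. Choose such an $S$ by Lemma~\ref{lem:blow} with $R=\varnothing$ and $L=m$. It contains four edges as in Lemma~\ref{lem:switch}. So $H[S]$ has two short closed walks with the same start and the same load, but with different colour vectors. We may assume that they have at least $2\ell$ terms, and then they lift to a switch. Its order is bounded, although $m$ is not.
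\end{proof}

\section{Path cover lemmata}\label{sec:cover}

\subsection{Covers avoiding few edges}

\begin{prop}[Path cover lemma]\label{prop:cover}
	For all $\gamma,\eta>0$ and every sufficiently large multiple $m$ of $s$, there is some $\eps>0$ such that the following holds for large $N$. Let $G$ be an $(h+\gamma)$-dense hypergraph on $N$ vertices and let $B$ be a set of at most $\eps N^k$ edges. Then all but $\eta N$ vertices can be covered by at most $N/m$ disjoint paths, each on at least $2\ell$ vertices, that use no edge from $B$.
\end{prop}

\begin{proof}
	Choose $\lfloor N/m\rfloor$ disjoint $m$-sets at random. By Lemma~\ref{lem:sample}, and for sufficiently small $\eps$, each of them has probability at least $1-\eta/2$ of inducing an $(h+\gamma/2)$-dense hypergraph with no edge from $B$. Fix an outcome in which at least a $(1-\eta/2)$-fraction of the sets do so. By the definition of $h$, each of these sets spans a Hamiltonian cycle, and hence a path missing fewer than $s$ of its vertices. For large $m$ these paths are as required.
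\end{proof}

\subsection{Optimally coloured covers}
In this subsection $k=3$ and $\ell=d=1$.

\begin{prop}[Coloured path cover lemma]\label{prop:ccover}
	For every $r\ge2$ there is some $\alpha_0>1/4$ such that the following holds for all $\alpha\in(1/4,\alpha_0)$, $\gamma,\eta>0$, $m\ge1$, and large $N$. Every $r$-coloured $(\delta(\alpha)+\gamma)$-dense hypergraph on $N$ vertices contains at most $N/m$ disjoint paths of positive length that cover all but $\eta N$ vertices and have at least $(2\alpha/r-\eta)N$ edges of one colour.
\end{prop}

We first prove a fractional version. Sets of vertices and sets of ordered pairs of vertices are measured by the uniform probability measure $\nu$, and $\EE$ denotes the average over all vertices. We write $y^+=\max\{y,0\}$. The next lemma is a stability statement for fractional vertex covers.

\begin{lemma}\label{lem:frac}
	Let $0<\alpha\le0.26$ and $b\ge0$. If $z\colon V\to[0,\infty)$ satisfies $z(u)+z(u')\ge b$ for a set of pairs of measure at least $\delta(\alpha)$, then
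	\[
		\EE z\ge\alpha b+\tfrac18\,\EE\min\{z,|z-b|\}\,.
	\]
\end{lemma}

\begin{proof}
	For $0<\theta<b/2$ set $x=\nu(z\ge b-\theta)$ and $x'=\nu(\theta<z<b-\theta)$. Each pair with sum at least $b$ has an entry in the first of these sets or both entries in the second one. Hence $(1-x)^2\le(1-\alpha)^2+x'^2$, which gives $2x\ge2\alpha-x'^2/(1-\alpha)$. For $x'\le0.6$ this implies
	\[
		2x+x'\ge2\alpha+x'/8\,,
	\]
	and for $x'>0.6$ the same inequality follows from $7x'/8>2\alpha$. Integrating over $\theta$ we obtain
	$\EE\min\{z,b\}\ge\alpha b+\frac18\EE\bigl(\min\{z,b-z\}\bigr)^+$. It remains to add $\EE(z-b)^+$ to both sides.
\end{proof}

A \emph{tiling} of a $3$-uniform hypergraph $F$ assigns numbers $\omega(e,v)\ge0$ to the pairs with $v\in e\in E(F)$ in such a way that
\[
	\sum_{(e,v)}\omega(e,v)\,\frac{\one_e+\one_v}2=\one_{V(F)}\,.
\]

\begin{lemma}\label{lem:LP}
	For every $r\ge2$ there is some $\alpha_0>1/4$ such that the following holds for $\alpha\in(1/4,\alpha_0)$. Let $F$ be an $r$-coloured $3$-uniform hypergraph on $t$ vertices in which the link of every vertex, viewed as a set of ordered pairs, has measure at least $\delta(\alpha)$. Then $F$ has a tiling in which the edges of some colour receive total value at least $2\alpha t/r$.
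\end{lemma}

\begin{proof}
	Put $\eps=4\alpha-1$. In this proof $o(1)$ denotes quantities tending to $0$ as $\eps\to0$, uniformly in $F$. Suppose that the assertion fails. Linear programming duality then gives functions $y_1,\dots,y_r\colon V(F)\to\mathbb R$ with $\EE y_i<2\alpha/r\le\alpha$ and
	\begin{equation}\label{eq:dual}
		\sigma_i(e,v):=y_i(v)+\sum_{u\in e}y_i(u)-2\cdot\one[\phi(e)=i]\ge0
		\qquad\text{for all $v\in e\in E(F)$}\,.
	\end{equation}
	(The dual programme is feasible, so this includes the case that there is no tiling.)

	Let $\mu$ be the minimum of $y_1+\dots+y_r$, attained at the vertex $a$. Set $z=y_1+\dots+y_r-\mu\ge0$ and $b=2-4\mu$. Then
	\begin{equation}\label{eq:z}
		\EE z<2\alpha-\mu=\alpha b+\eps\mu
		\qquad\text{and}\qquad
		\sum_i\sigma_i(e,v)=z(v)+\sum_{u\in e}z(u)-b\,.
	\end{equation}
	In particular, $z(u)+z(u')\ge b$ on the link of $a$.

	Call $(e,v)$ \emph{$\tau$-tight} if $\sum_i\sigma_i(e,v)\le\tau$. In this case every $u\in e$ and $i\in[r]$ satisfy
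	\begin{equation}\label{eq:tight1}
		y_i(u)-y_i(v)=\sigma_i(e,u)-\sigma_i(e,v)\ge-\tau\,.
	\end{equation}
	Substituting this into $\sigma_i(e,v)\le\tau$, we get
	\begin{equation}\label{eq:tight2}
		y_i(v)\le\tau\qquad\text{for every $i\ne\phi(e)$}\,.
	\end{equation}
	We claim that some colour $j$ satisfies
	\begin{equation}\label{eq:claim}
		\nu(y_j<0)=o(1)\qquad\text{and}\qquad\EE y_j^+\ge\tfrac25-o(1)\,.
	\end{equation}

	\emph{First Case. We have $b\ge\eps^{1/4}$.}
	Lemma~\ref{lem:frac} and~\eqref{eq:z} yield $\mu>0$ and $\EE\min\{z,|z-b|\}\le8\eps\mu$. Put $\tau=2\sqrt\eps\mu=o(b)$. By Markov's inequality, the disjoint sets
	\[
		T=\{z\le\tau/2\}\qquad\text{and}\qquad A=\{|z-b|\le\tau/2\}
	\]
	have total measure $1-o(1)$. Moreover, \eqref{eq:z} gives $\nu(A)\le1/4+o(1)$. The link of $a$ has measure at least $7/16$ and avoids $T^2$, whence $\nu(T)\le3/4$. It follows that $\nu(A)=1/4+o(1)$, $\nu(T)=3/4-o(1)$, and all pairs in $A\times T$ outside a set of measure $o(1)$ belong to the link of $a$.

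	Each such pair $(u,u')$ forms an edge $e$ with $a$ for which $(e,a)$ is $\tau$-tight. Choose $j$ with $\beta:=y_j(a)\ge\mu/r$, so that $\beta>\tau$ for small $\eps$. By~\eqref{eq:tight2} all these edges have colour $j$. By~\eqref{eq:tight1} we have $y_j\ge\beta-\tau>0$ on their vertices, which form a set of measure $1-o(1)$.

	According to~\eqref{eq:dual}, the function $z'=(y_j-\beta+\tau)^+$ satisfies $z'(u)+z'(u')\ge2-4\beta$ for all these pairs and their reverses. Together they have measure $3/8-o(1)\ge\delta(1/5)$. So Lemma~\ref{lem:frac} gives $\EE z'\ge(2-4\beta)/5$, a bound that is trivial if $\beta>1/2$. Consequently,
	\[
		\EE y_j^+\ge\tfrac45(\beta-\tau)+\EE z'\ge\tfrac25-o(1)\,.
	\]

	\emph{Second Case. We have $b<\eps^{1/4}$.}
	Together with $0\le\EE z<2\alpha-\mu$, this gives $\mu=1/2+o(1)$, $b=o(1)$, and $\EE z=o(1)$. Thus $z=o(1)$ on a set $T$ of measure $1-o(1)$, and $(e,v)$ is $o(1)$-tight whenever $v\in e\subseteq T$. For such pairs~\eqref{eq:tight2} shows that $y_{\phi(e)}(v)\ge1/2-o(1)$, while $y_i(v)\le o(1)$ for all other $i$. So intersecting edges in $T$ have the same colour.

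	The edges in $T$ through any given vertex of $T$ cover a set of measure at least $\sqrt{7/16}-o(1)>1/2$. Hence all edges in $T$ have the same colour $j$, and $y_j\ge1/2-o(1)$ on $T$. This completes the proof of~\eqref{eq:claim}.

	Finally, put $M=\max(-y_j)^+$. If $M>0$, then~\eqref{eq:dual} shows that $y_j^+(u)+y_j^+(u')\ge2M$ on the link of a vertex with $y_j=-M$. By Lemma~\ref{lem:frac} we get $\EE y_j^+\ge2\alpha M\ge M/2$. Now~\eqref{eq:claim} yields
	\[
		\EE y_j\ge\EE y_j^+-o(1)M\ge(1-o(1))\,\EE y_j^+\ge\tfrac25-o(1)>\alpha\,,
	\]
	a contradiction.
\end{proof}

We pass from tilings to paths by the weak hypergraph regularity lemma (see~\cite{C}) in its usual coloured form. For all $\eps>0$ and $r$ there is some $t_0$ such that every large $r$-coloured $3$-uniform hypergraph on $N$ vertices has $t$ disjoint vertex classes of equal size, where $1/\eps\le t\le t_0$, with the following properties. The classes cover all but $\eps N$ vertices, and all but $\eps t^3$ triples of classes are \emph{regular}. Here regularity means that passing to subsets of relative size at least $\eps$ changes the density of each colour by at most $\eps$.

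\begin{proof}[Proof of Proposition~\ref{prop:ccover}]
	Take $\alpha_0$ from Lemma~\ref{lem:LP}. We may assume that $m$ is even and large in terms of $\eta$. Apply the regularity lemma with $\eps\ll\gamma,\eta,1/r$. Discard the at most $3\sqrt\eps t$ classes lying in more than $\sqrt\eps t^2$ irregular triples. Let $F$ be the hypergraph on the remaining $t'$ classes whose edges are the regular triples of total density at least $\gamma/2$. Give each of them its most frequent colour.

	Count the edges meeting a fixed class. The triples of low density account for at most $\gamma/2$ of the relative degree. Irregular triples, unused vertices, and edges with two vertices in one class account for $O(\sqrt\eps)$. So all links in $F$ have measure at least $\delta(\alpha)$. Let $\omega$ be the tiling given by Lemma~\ref{lem:LP}, and note that its total value is $t'/2$.

	Let $N'$ be the size of the classes. For each pair $(e,v)$ we select
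	\[
		\bigl\lfloor(1-\eps)\,\omega(e,v)N'/(m+2)\bigr\rfloor
	\]
	paths of length $m$ and colour $\phi(e)$. Each is to have $m$ vertices in the class $v$ and at most $m/2+1$ vertices in each of the other two classes of $e$. Since $\omega$ is a tiling, at least $\eps N'$ vertices of every class stay unused throughout. So by regularity and Erd\H os's theorem, the unused parts of the classes of $e$ always contain a complete tripartite hypergraph of colour $\phi(e)$ with parts of size $m$. It contains the next path. Hence all paths can be chosen disjointly.

	There are at most $N/m$ paths, each with $m$ edges and $2m+1$ vertices. Those selected for $(e,v)$ have $(1-\eps)\frac m{m+2}\omega(e,v)N'-O(m)$ edges in total. As $t'N'\ge(1-4\sqrt\eps)N$, both remaining assertions follow by summation.
\end{proof}

\section{The proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
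	We may assume $h+\gamma\le1$, so that Setup~\ref{setup:global} applies. Let $L=\max\{L_1,L_3\}$ and set
	\[
		c=\frac1{20kL}\qquad\text{and}\qquad t=\lceil c\gamma n\rceil\,.
	\]
	Let $P_A$ and $\eta$ be given by Proposition~\ref{prop:abs}, where we may assume $\eta\le\gamma/(4k)$. Choose a sufficiently large multiple $m$ of $s$, and let $\eps$ be given by Proposition~\ref{prop:cover} for $\gamma/2$, $\eta/2$, and $m$.

	In $H-V(P_A)$ we greedily select disjoint switches on at most $L$ vertices each. We stop when we have $t$ of them or when no further one exists. Since $2Lt\le\gamma n/(8k)$, fact~($\star$) provides a path $P$ with a small vertex set whose segments include $P_A$ and one path from each selected switch. Proposition~\ref{prop:res} gives a reservoir $\cR$ of size $\lfloor\eta n/2\rfloor$ disjoint from $P$. By~\eqref{eq:delete}, the hypergraph
	\[
		G=H-(V(P)\cup\cR)
	\]
	is $(h+\gamma/2)$-dense, and its order $N$ is at least $(1-\gamma/(2k))n\ge5n/6$.

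	If we have found $t$ switches, put $B=\varnothing$. Otherwise $G$ has no switch on at most $L$ vertices. Then Proposition~\ref{prop:switch} shows that all colours, except possibly one colour $i_0$, appear on fewer than $\eps N^k/r$ edges of $G$. In this case let $B$ consist of the edges of $G$ whose colour is not $i_0$.

	Proposition~\ref{prop:cover} yields at most $N/m$ disjoint paths in $G$ that avoid $B$ and miss at most $\eta N/2$ of its vertices. For large $m$ we have $L_1(n/m+1)\le\gamma|\cR|/(8k)$. So these paths and $P$ can be joined into one cycle through the reservoir. The set $Z$ of vertices outside this cycle has size at most $|\cR|+\eta N/2\le\eta n$. Its size is divisible by $s$, because $n$ and the order of the cycle are. Absorbing $Z$ into $P_A$, we obtain a Hamiltonian cycle $C$.

	\emph{First Case. We have found fewer than $t$ switches.}
	The covering paths contribute at least
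	\[
		\frac1s\Bigl(1-\frac\eta2-\frac\ell m\Bigr)N\ge\frac34\cdot\frac ns\ge\frac{1+c\gamma}r\cdot\frac ns
	\]
	edges of colour $i_0$ to $C$.

	\emph{Second Case. We have found $t$ switches.}
	In each switch either path can be used, independently of the other switches. For $i\in[r]$ let $C_i$ be the Hamiltonian cycle obtained from $C$ by always choosing a path with the larger number of edges of colour $i$. The two colour vectors of a switch are different and have the same coordinate sum. So their coordinatewise maximum has a coordinate sum that is larger by at least one. Therefore
	\[
		\sum_{i=1}^r\bigl|\{e\in E(C_i)\colon\phi(e)=i\}\bigr|\ge\frac ns+t\ge(1+c\gamma)\frac ns\,,
	\]
	and one of $C_1,\dots,C_r$ is the desired cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
	Take $\alpha_0$ from Proposition~\ref{prop:ccover}. Fix any $\alpha'\in(1/4,\alpha)$ and set $\gamma=\delta(\alpha)-\delta(\alpha')$. By Theorem~\ref{thm:BHS}, the hypergraph $H$ satisfies Setup~\ref{setup:global}. Choose $P=P_A$, $\eta\le\gamma/12$, $m$, $\cR$, and $G$ as in the previous proof, but without any switches. Then $G$ is $(\delta(\alpha')+\gamma/2)$-dense and has $N\ge(1-\gamma/6)n$ vertices.

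	Cover $G$ by Proposition~\ref{prop:ccover}, applied with $\alpha'$, $\gamma/2$, $\eta/2$, and $m$. Connecting and absorbing as before, we get a loose Hamiltonian cycle with at least $(2\alpha'/r-\gamma)(1-\gamma/6)n$ edges of one colour. Since $\gamma\to0$ as $\alpha'\to\alpha$, the theorem follows.
\end{proof}

\end{document}
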